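\documentclass[aps,preprint,amsmath,amssymb,amsfonts,nofootinbib]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{A Central Charge Bound on the Pressure in Conformal Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask what the vacuum of a conformal field theory implies for its hydrodynamic pressure. Above two spacetime dimensions, the Rindler argument that relates the pressure to the conformal anomaly leaves an undetermined term. We replace it by a variational argument, in which a wedge of the vacuum is glued to its mirror image. For unitary theories in three dimensions we obtain $P\geq 10.81\,C_T T^3$, where $C_T$ is the stress tensor central charge. The bound holds at any coupling and reaches $72\%$ of the free fermion and holographic values. Its analog in four and higher dimensions remains open.
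\end{abstract}

\maketitle

\section{Introduction and Summary}

The equation of state of a neutral conformal fluid in $d$ spacetime dimensions contains a single number,
\beq
P=f\,T^d \ . \label{eos}
\eeq
In $d=2$ the conformal anomaly fixes it through the Cardy formula $f=\pi c/6$ \cite{BCN,Affleck}, where $c=1$ for a free boson. Eling, Oz, Theisen and Yankielowicz \cite{EOTY}, building on \cite{JLY}, looked for a counterpart in higher dimensions. They placed the fluid in Rindler space and found, for even $d$,
\beq
P=\left(\xi+n(2\pi)^d a\right)T^d \ . \label{EOTYformula}
\eeq
Here $a$ is the Euler anomaly and $n$ is a known number. The term $\xi$ collects infinitely many Weyl invariant terms of the effective action. For $d>2$ neither its size nor its sign is known, so (\ref{EOTYformula}) does not restrict the pressure.

The same coefficient $f$ governs the density of states at high energy \cite{Shaghoulian,BLOS}. It has often been compared with the coefficient $C_T$ of the stress tensor two-point function \cite{KovtunRitz}, which in $d=2$ and $d=4$ is proportional to the anomaly coefficient $c$. Herzog and Stergiou \cite{HS} and Kusuki and Tang \cite{KT} recently conjectured upper bounds on $f$ in terms of central charges, and verified them in several classes of models. We know of no earlier derivation, in any $d>2$, of a bound on $f/C_T$ that covers all unitary theories.

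In this paper we derive such a bound in $d=3$. For every unitary conformal field theory (CFT) with a stress tensor, and every angle $0<\theta<\pi$,
\beq
P\ \geq\ \frac{4\pi}{3}\,\theta^2\cot\frac{\theta}{2}\ C_T\,T^3 \ . \label{family}
\eeq
We use the normalization of \cite{OP}, in which a real scalar has $C_T=3/(32\pi^2)$. The best choice of angle solves $\theta=2\sin\theta$ and gives our main result,
\beq
P\ \geq\ 10.81\ C_T\,T^3 \ . \label{main}
\eeq
Unlike (\ref{EOTYformula}), it contains no undetermined term. Free fermions and theories dual to Einstein gravity have $f\simeq15.1\,C_T$, so the constant cannot be improved by more than a factor $1.4$.

The bound follows from a stronger statement. Let $\alpha(\theta)$ be the coefficient of the logarithm in the vacuum entanglement entropy of a corner with opening angle $\theta$. Then
\beq
f\ \geq\ \frac{8}{\pi}\,\theta^2\,|\alpha'(\theta)| \ , \qquad 0<\theta<\pi \ . \label{corner}
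\eeq
We also show that in $d=3$ the Weyl invariant corrections to the Rindler pressure have a definite sign when summed: at equal local temperature, the Rindler pressure never exceeds $P$.

The idea is as follows. The pressure is minus a Casimir energy, so any state of negative energy on a cylinder bounds it from below. We glue a wedge of the Minkowski vacuum to its mirror image. The resulting state has zero energy density except on two seams, where the energy is negative and of order $C_T$. A Weyl transformation turns the doubled wedge into a flat cylinder. The suggestion that reflection positivity or a variational principle on the cylinder might constrain $f/C_T$ appears in \cite{HS}.

The derivation is nonperturbative, but it is not axiomatic. It assumes a reflection positive cutoff with the usual continuum limit, and the quantum null energy condition in its local form. It also uses two published properties of $\alpha(\theta)$. Each input is stated where it is needed. The last step works only for $d<4$. We therefore obtain no bound in the even dimensions $d\geq4$ to which (\ref{EOTYformula}) refers, and we do not prove the conjectures of \cite{HS,KT}.

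The plan is the following. Section 2 recalls the relation between pressure and Casimir energy and the Rindler argument, and then bounds the energy of a doubled region. Section 3 tests the method in $d=2$, where everything can be computed. Section 4 derives (\ref{family})--(\ref{corner}) and explains the obstruction in four dimensions.

\section{Conformal hydrodynamics and the vacuum}

\subsection{Pressure and Casimir energy}

At leading order in derivatives, the equilibrium partition function \cite{Banerjee,Jensen} in a large volume $V$ is
\beq
\ln Z=f\,V/\beta^{d-1} \ .
\eeq
The same Euclidean path integral can be sliced along one of the large directions. It then describes the ground state on $S^1_L\times\mathbb{R}^{d-2}$ with $L=\beta$, whose energy per unit volume of $\mathbb{R}^{d-2}$ is $-f/L^{d-1}$ \cite{Shaghoulian}. All energies are normalized so that $\langle T_{\mu\nu}\rangle=0$ in the Minkowski vacuum.

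Here fermions are antiperiodic on the circle. Another spin structure, or a twist by a global symmetry, inserts a unitary $g$ in the thermal trace. Since $|{\rm Tr}\,g\,e^{-\beta H}|\leq{\rm Tr}\,e^{-\beta H}$, this cannot lower the ground state energy.

Now take any state on $S^1_L\times\mathbb{R}^{d-2}$ that is invariant under translations of $\mathbb{R}^{d-2}$, and let $\mathcal{E}$ be its energy per unit volume of $\mathbb{R}^{d-2}$. For any such boundary condition on the circle, the variational principle gives
\beq
f\ \geq\ -L^{d-1}\,\mathcal{E} \ . \label{variational}
\eeq

\subsection{Rindler space}

A thermal state on the Rindler wedge $ds^2=-x^2dt^2+dx^2+d\vec y^{\,2}$, with dimensionless temperature $T_0$, has local temperature $T=T_0/x$. Following \cite{EOTY} we write its pressure as
\beq
P_R=\left(f-\xi(T_0)-\frac{n\,a}{T_0^d}\right)T^d \ . \label{PR}
\eeq
The last term comes from the anomalous effective action and is absent for odd $d$. The function $\xi(T_0)$ comes from the Weyl invariant higher derivative terms and vanishes as $T_0\to\infty$. At $T_0=1/2\pi$ the state is the Minkowski vacuum. Setting $P_R=0$ there gives (\ref{EOTYformula}).

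In $d=2$ there are no higher derivative invariants, and the Cardy formula follows. For $d>2$ there are infinitely many, all of the same order at $T_0=1/2\pi$. Even the split between $\xi$ and $a$ is a convention. With $\hat g=(T/T_0)^2g$, one may add to the anomalous action any multiple of $a\int\sqrt{-\hat g}\,\hat R^{d/2}$. This leaves the anomaly unchanged. On Rindler space $\hat R=-(d-1)(d-2)$, so it shifts $n$ by an arbitrary amount. A constraint on $f$ therefore needs input from outside the derivative expansion. We will use positivity.

\subsection{Entanglement and null energy}

Consider a region whose boundary has a flat face at $t=x=0$, with coordinates $y$ along the face. The two null normals are
\beq
k_\pm=\partial_x\pm\partial_t \ .
\eeq
Let $k$ be one of them and $s$ the corresponding affine parameter. Take two nested regions $Y_2\subset Y_1$ whose boundaries near $y$ lie on the null plane generated by $k$, at $s_1<s_2$. The quantum null energy condition (QNEC) states that in any state the entanglement entropy $S$ obeys
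\beq
\frac{\delta S(Y_2)}{\delta s(y)}-\frac{\delta S(Y_1)}{\delta s(y)}\ \leq\ 2\pi\int_{s_1}^{s_2}ds\,\langle T_{kk}(s,y)\rangle \ . \label{QNEC}
\eeq
The shape of the regions away from $y$ is arbitrary. This is the form derived in \cite{BFKW}; see also \cite{BFKLW,CF}. These derivations are set in Minkowski space. We take (\ref{QNEC}) to be a local statement, and apply it to arbitrarily short null segments on a flat cone, away from the apex.

\subsection{Doubling a region}

Let $X$ be a region of the slice $t=0$ bounded by flat faces, and let $Y$ be its complement. With a cutoff in place, the vacuum has a Schmidt decomposition
\beq
|0\rangle=\sum_i\sqrt{p_i}\;|i\rangle_X\,|i\rangle_Y \ .
\eeq
Let $\Theta$ be the antiunitary CRT transformation that maps a region to a mirror copy, which we denote by a star. Near a face it acts as $(t,x)\to(-t,-x)$. The canonical purifications \cite{DF} of the two regions are
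\beq
|\Psi_X\rangle=\sum_i\sqrt{p_i}\;|i\rangle_X\otimes\Theta|i\rangle_X \ ,\qquad
|\Psi_Y\rangle=\sum_i\sqrt{p_i}\;|i\rangle_Y\otimes\Theta|i\rangle_Y \ .
\eeq
We regard $\Psi_X$ as a state on the space $2X$ obtained by gluing $X$ to $X^*$ along their faces, and similarly for $\Psi_Y$. The glued faces will be called seams. Because the faces are flat, $2X$ and $2Y$ are flat along the seams.

The restriction of $\Psi_X$ to $X$, or to $X^*$, is that of the vacuum. Hence $\langle T_{\mu\nu}\rangle=0$ in the domains of dependence of $X$ and $X^*$. The energy at $t=0$ resides entirely on the seams, and the same holds for $\Psi_Y$:
\beq
\langle T_{00}\rangle_{\Psi_X}=\tau_X(y)\,\delta(x) \ ,\qquad \langle T_{00}\rangle_{\Psi_Y}=\tau_Y(y)\,\delta(x) \ .
\eeq

Choose $x$ to increase from $X$ into $Y$. Let $D(y)=\delta S/\delta x(y)$ be the variation of the \emph{vacuum} entropy $S(X)=S(Y)$ when the face moves along $\partial_x$. We now show that
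\beq
\tau_X(y)\ \leq\ -\frac{D(y)}{\pi} \ . \label{seam}
\eeq
For null cuts of a Rindler horizon, the corresponding bound on the averaged null energy of the canonical purification was proved by Ceyhan and Faulkner \cite{CF}. Such shocks are also familiar from holography \cite{BCS,PS}. We need (\ref{seam}) for a wedge, and derive it in two steps.

\emph{First step: $\tau_X+\tau_Y\leq0$.} Smear the energy density with a weight $N\geq0$ supported near a piece of one face. With the cutoff in place, the resulting operator has the form
\beq
H[N]=H_X[N]+H_Y[N]-\sum_\mu N_\mu\,U^\mu\otimes V^\mu \ .
\eeq
The sum runs over the couplings across the face. The operators $U^\mu$ act in $X$, the operators $V^\mu$ act in $Y$, and $N_\mu\geq0$ is the local value of the weight. We assume that the cutoff is reflection positive. This means that the couplings across the seams of $2X$ and $2Y$ are, respectively,
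\beq
-\sum_\mu N_\mu\,U^\mu\otimes\Theta U^\mu\Theta^{-1} \qquad {\rm and}\qquad -\sum_\mu N_\mu\,V^\mu\otimes\Theta V^\mu\Theta^{-1} \ .
\eeq
For a lattice scalar, $U^\mu$ and $V^\mu$ are the fields at the two ends of a link.\footnote{Fermionic couplings take this form after a Jordan--Wigner transformation \cite{JP}. The signs involved fix the spin structure on the doubled space, on which (\ref{variational}) does not depend.}

Denote the matrix elements in the Schmidt bases by $U_{ij}$ and $V_{ij}$. Since $\Theta$ is antiunitary,
\begin{align}
\langle0|\,U\otimes V\,|0\rangle&=\sum_{ij}\sqrt{p_ip_j}\;U_{ij}V_{ij} \ ,\nonumber\\
\langle\Psi_X|\,U\otimes\Theta U\Theta^{-1}|\Psi_X\rangle&=\sum_{ij}\sqrt{p_ip_j}\;|U_{ij}|^2 \ ,\\
\langle\Psi_Y|\,V\otimes\Theta V\Theta^{-1}|\Psi_Y\rangle&=\sum_{ij}\sqrt{p_ip_j}\;|V_{ij}|^2 \ .\nonumber
\end{align}
In the doubled states, $H_X[N]$, $H_Y[N]$ and their mirror images keep their vacuum expectation values. They drop out when we subtract the vacuum energy. The vacuum expectation value of the coupling is real, since the coupling is Hermitian. Adding the renormalized energies of the two doubled states therefore gives
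\beq
\int dy\,N\,(\tau_X+\tau_Y)=-\sum_\mu N_\mu\sum_{ij}\sqrt{p_ip_j}\;\big|U^\mu_{ij}-\overline{V^\mu_{ij}}\big|^2\ \leq\ 0 \ . \label{RP}
\eeq
This is the trace inequality used for spin systems by Kennedy, Lieb and Shastry \cite{KLS}. It holds at every value of the cutoff, and so in the continuum limit. The weight was arbitrary, so $\tau_X(y)+\tau_Y(y)\leq0$.

\emph{Second step: $\tau_Y\geq D/\pi$.} Work in the state $\Psi_Y$. Let $D_\pm(y)$ be the variation of the vacuum entropy along $k_\pm$. Since $\partial_x=(k_++k_-)/2$, we have $D=(D_++D_-)/2$.

Fix $k=k_\pm$ and a smooth profile $u(y)\geq0$ of compact support on the face. Let $Y_\lambda$ be the region obtained from $Y$ by moving the face to $s=\lambda u(y)$. For $\lambda>0$ this region lies in the domain of dependence of $Y$, so its entropy is that of the vacuum. The complement of $Y_{-\lambda}$ in $2Y$ is the mirror image of $Y_\lambda$. The state $\Psi_Y$ is pure and mirror symmetric, so $Y_{-\lambda}$ and $Y_\lambda$ have the same entropy. Thus, where $u>0$,
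\beq
\lim_{\lambda\to0^+}\frac{\delta S(Y_{\lambda})}{\delta s(y)}=D_\pm(y) \ ,\qquad
\lim_{\lambda\to0^+}\frac{\delta S(Y_{-\lambda})}{\delta s(y)}=-D_\pm(y) \ .
\eeq
The entropy has a kink at the seam. Applying (\ref{QNEC}) to $Y_\lambda\subset Y_{-\lambda}$ gives
\beq
2D_\pm(y)\ \leq\ 2\pi\int ds\,\langle T_{k_\pm k_\pm}\rangle \ , \label{kink}
\eeq
where the integral runs over an arbitrarily short null segment through the seam.

To evaluate the integral, join the two ends of this segment to the slice $t=0$ by null segments of the other family. The added segments, and the two triangles they enclose, lie in the domains of dependence of $Y$ and $Y^*$, where the stress tensor vanishes. Conservation of the current $T_{\mu\nu}k_\pm^\nu$ then gives
\beq
\int ds\,\langle T_{k_\pm k_\pm}\rangle=\int dx\,\langle T_{00}\pm T_{0x}\rangle\Big|_{t=0} \ .
\eeq
Averaging (\ref{kink}) over the two signs removes the momentum density and leaves $\tau_Y\geq D/\pi$. Together with the first step, this proves (\ref{seam}).

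\section{Pressure and central charge in $d=2$}

Before going to three dimensions, we check the signs and factors against the Cardy formula. Let $X$ be the interval $0<x<w$. Its entropy is $S=\frac{c}{3}\ln w+{\rm const}$ \cite{HLW}, so $D=c/3w$ at each end. The double $2X$ is a circle of length $L=2w$ with two seams. By (\ref{seam}),
\beq
\mathcal{E}\ \leq\ -\frac{2c}{3\pi w} \ . \label{E2d}
\eeq
Inserting this in (\ref{variational}) gives
\beq
P\ \geq\ \frac{4c}{3\pi}\,T^2=\frac{8}{\pi^2}\cdot\frac{\pi c}{6}\,T^2 \ .
\eeq
The method recovers $81\%$ of the exact pressure.

The seam energy can also be computed directly. The map $z=x/(w-x)$ sends the interval to a half-line, whose canonical purification is the vacuum on the full $z$-line. On the circle $-w<x<w$, the state $\Psi_X$ is therefore the vacuum of the coordinate $z=x/(w-|x|)$. Near $x=0$ we have $z''/z'=2\,{\rm sgn}(x)/(w-|x|)$, and the Schwarzian derivative is $\{z,x\}=(4/w)\,\delta(x)$. The anomalous transformation law of the stress tensor gives
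\beq
\langle T_{00}\rangle=-\frac{c}{12\pi}\{z,x\}=-\frac{c}{3\pi w}\,\delta(x) \ .
\eeq
Thus (\ref{seam}) is saturated. The factor $8/\pi^2$ arises only because $\Psi_X$ is not the ground state on the circle.

\section{Pressure and central charge in higher dimensions}

\subsection{Three dimensions}

Use polar coordinates $(r,\phi)$ on the slice $t=0$. Let $X$ be the wedge $0<\phi<\theta$, with $\theta<\pi$. Its vacuum entropy is
\beq
S=\mu\,{\rm Length}-\alpha(\theta)\ln(R/\delta)+\dots \ ,
\eeq
where $R$ and $\delta$ are infrared and ultraviolet cutoffs.

The length of a straight face is stationary under normal displacements, so $D(r)$ is finite. Scale invariance makes it proportional to $1/r^2$. Rotating one face by $d\theta$ displaces it by $r\,d\theta$, and must change $S$ by $-\alpha'(\theta)\,d\theta\int dr/r$. Hence, on either face,
\beq
D(r)=-\frac{\alpha'(\theta)}{r^2} \ . \label{Dwedge}
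\eeq

We need two facts about $\alpha$. Strong subadditivity and Lorentz invariance imply \cite{CHL}
\beq
\alpha''(\theta)+\frac{\alpha'(\theta)}{\sin\theta}\ \geq\ 0 \ ,\qquad 0<\theta<\pi \ . \label{SSA}
\eeq
For a nearly smooth corner,
\beq
\alpha(\theta)=\frac{\pi^2}{24}\,C_T\,(\pi-\theta)^2+\dots \ , \label{smooth}
\eeq
as conjectured in \cite{BMW} and derived for any CFT in \cite{FLP}. By (\ref{SSA}),
\beq
\frac{d}{d\theta}\left(-\alpha'\tan\frac\theta2\right)=-\tan\frac\theta2\left(\alpha''+\frac{\alpha'}{\sin\theta}\right)\leq0 \ .
\eeq
By (\ref{smooth}), the function $-\alpha'\tan(\theta/2)$ tends to $\pi^2C_T/6$ as $\theta\to\pi$. Therefore
\beq
-\alpha'(\theta)\ \geq\ \frac{\pi^2}{6}\,C_T\cot\frac\theta2 \ . \label{slope}
\eeq
This is the differential form of the bound of Bueno and Witczak-Krempa \cite{BW}.

The double $2X$ is a flat cone of total angle $2\theta$. The state $\Psi_X$ inherits the dilatation invariance of the vacuum. Its energy density vanishes except on two radial seams, where (\ref{seam}) and (\ref{Dwedge}) give
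\beq
\tau_X(r)\ \leq\ -\frac{|\alpha'(\theta)|}{\pi r^2} \ . \label{tauwedge}
\eeq

It remains to pass from the cone to a cylinder. The state is given on a spatial slice, and we are free to choose the lapse $N$ with which it evolves. The Hamiltonian is $H[N]=\int d^2x\,N\,T_{00}$. Choosing $N=r$ gives the spacetime
\beq
ds^2=-r^2dt^2+dr^2+r^2d\phi^2=r^2\left(-dt^2+d\rho^2+d\phi^2\right) \ ,\qquad \rho=\ln r \ . \label{cylinder}
\eeq
There is no Weyl anomaly in $d=3$. Thus $H[r]$ is the Hamiltonian of the CFT on a flat cylinder of circumference $L=2\theta$. The apex has moved to $\rho=-\infty$, and dilatations have become translations along the axis. The vacuum energy of three-dimensional CFTs on general spatial geometries has been studied in \cite{HW,FW}.

We must check that the change of lapse does not alter the renormalized energy density on the slice. In Gaussian normal coordinates based on the slice, the metrics with $N=1$ and $N=r$ agree up to terms of order $t^2$. Switching from one to the other at $t=0$ therefore makes only the curvature jump, by some $\Delta R$. Spread the switch over a time $\epsilon$. By dimensional analysis it induces a stress $T^{ij}$ of order $\Delta R\,\epsilon^{2-d}$, while the spatial metric changes at a rate $\partial_th_{ij}$ of order $\Delta R\,\epsilon$. The work done per unit volume is
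\beq
-\frac12\int dt\;T^{ij}\partial_th_{ij}=O\!\left((\Delta R)^2\,\epsilon^{4-d}\right) \ . \label{work}
\eeq
For $d=3$ this vanishes as $\epsilon\to0$, and the energy density is unchanged.\footnote{For a free scalar this can be checked by point splitting. Let $\zeta=\Delta\rho+i\Delta\phi$ and $G=2\sinh(\zeta/2)$. On the cylinder, the Minkowski vacuum has equal time correlators $\langle\varphi\varphi\rangle=1/(4\pi|G|)$ and $\langle\Pi\Pi\rangle=-1/(4\pi|G|^3)$. The point-split energy density is $-(1+|G'|^2)/(8\pi|G|^3)=-1/(4\pi|\zeta|^3)+O(|\zeta|)$. The first term is the flat space subtraction, so the renormalized value is zero.}

Each seam contributes $\int dr\,r\,\tau_X=\int d\rho\;r^2\tau_X$ to $H[r]$. By (\ref{tauwedge}), the energy of $\Psi_X$ per unit length of the cylinder satisfies
\beq
\mathcal{E}\ \leq\ -\frac{2}{\pi}\,|\alpha'(\theta)| \ .
\eeq
The variational inequality (\ref{variational}) with $L=2\theta$ now gives
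\beq
f\ \geq\ \frac{8}{\pi}\,\theta^2|\alpha'(\theta)|\ \geq\ \frac{4\pi}{3}\,\theta^2\cot\frac\theta2\;C_T \ ,
\eeq
where the second inequality is (\ref{slope}). This proves (\ref{corner}) and (\ref{family}).

A right angle already gives $f\geq\pi^3C_T/3$. The logarithmic derivative of $\theta^2\cot(\theta/2)$ is $2/\theta-1/\sin\theta$, which vanishes at $\theta_*=2\sin\theta_*\simeq1.8955$. At this angle
\beq
f\ \geq\ \frac{8\pi}{3}\,\theta_*\,(1+\cos\theta_*)\,C_T=10.81\ldots\times C_T \ ,
\eeq
which is (\ref{main}).

\subsection{Consequences and examples}

Write the entropy density as $s=c_ST^2$, so that $c_S=3f$. The bound becomes $c_S\geq32.44\,C_T$. The following values are taken from the compilation in \cite{HS}.
\begin{center}
\begin{tabular}{lc}
\hline
Theory & $c_S/C_T$\\
\hline
Free scalar & $60.42$\\
Ising & $51.1$\\
Critical $O(N)$ model, $N=\infty$\qquad\qquad & $48.34$\\
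Einstein gravity & $45.34$\\
Free fermion & $45.32$\\
\hline
Lower bound (\ref{main}) & $32.44$\\
\hline
\end{tabular}
\end{center}
We do not expect the constant to be optimal, since the trial state is not stationary. If the free scalar maximizes the ratio, as conjectured in \cite{HS}, then $C_T$ determines the pressure of every three-dimensional CFT to within a factor $1.87$. The sphere free energy $F$ cannot replace $C_T$ in (\ref{main}), because a decoupled topological theory increases $F$ and leaves $f$ unchanged.

The density of local operators of large dimension $\Delta$ grows as $\ln\varrho\simeq3(\pi f)^{1/3}\Delta^{2/3}$ \cite{BLOS}. To leading order in $\Delta$ we thus have
\beq
\ln\varrho(\Delta)\ \geq\ 9.71\,C_T^{1/3}\,\Delta^{2/3} \ .
\eeq

The map (\ref{cylinder}) also fixes the sign of the function $\xi(T_0)$ in (\ref{PR}). The Euclidean Rindler geometry is a cone of angle $1/T_0$ times the line $y$. The path integral is reflection positive in $y$, so we may take $y$ as Euclidean time. It then defines a dilatation invariant state on the spatial cone, with energy density
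\beq
\langle T_{00}\rangle=-P_R=-\big(f-\xi(T_0)\big)\frac{T_0^3}{r^3} \ .
\eeq
On the cylinder of circumference $L=1/T_0$ this state has $\mathcal{E}=-(f-\xi(T_0))/L^2$. By (\ref{variational}),
\beq
\xi(T_0)\geq0 \ ,\qquad {\rm that\ is,}\qquad P_R\leq f\,T^3 \ ,
\eeq
for every $T_0$. In $d=3$ the flat space coefficient $f$ is therefore the supremum of $P_R/T^3$ over all Rindler temperatures.

\subsection{Four and higher dimensions}

The seam inequality (\ref{seam}) holds in any dimension, but the passage to the cylinder does not. For a doubled wedge, the lapse $N=r$ gives the spatial geometry $S^1\times\mathbb{H}^{d-2}$, which is flat only when $d=3$. Moreover, the work (\ref{work}) no longer vanishes. In $d=4$ the new spacetime has a nonzero Weyl tensor, and the work diverges logarithmically with a coefficient proportional to the anomaly $c$.

In four dimensions, then, the conformal anomaly obstructs the argument. Whether the pressure of every unitary theory obeys $P\geq{\rm const}\times c\,T^4$ remains open.

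\end{document}
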